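\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
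\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Thick}{\mathbf{Thick}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Thick orbits are hyperplane absolute winning]{Thick orbits are hyperplane absolute winning\\ for every discrete subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1968 Kazhdan and Margulis showed that every locally symmetric space of noncompact type has a point where the injectivity radius exceeds a constant depending only on the universal cover. For irreducible universal covers we show that the point can be replaced by a complete geodesic of any prescribed type. We also prove that for any discrete subgroup $\Gamma$ of a connected semisimple Lie group $G$ with finite centre, and any diagonalisable flow on $G/\Gamma$, the orbits along which the injectivity radius is bounded below form a hyperplane absolute winning set. For lattices this was conjectured by An, Guan and Kleinbock and recently proved by Wu. Here $\Gamma$ may have infinite covolume and may be infinitely generated. The proof uses neither arithmeticity nor a description of the cusps. It combines a quantitative nondivergence estimate and a counting estimate, both valid for all discrete subgroups, with auxiliary diagonal elements of $G$ that vary with the scale.
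\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A real number is badly approximable exactly when the corresponding geodesic ray on the modular surface is bounded. On a space of finite volume, a trajectory is bounded if and only if the injectivity radius is bounded below along it. In infinite volume the two conditions differ. There may be no bounded trajectories at all, as in the hyperbolic plane itself. The second condition remains meaningful, and it is the subject of this paper.

Throughout, $G$ is a connected semisimple Lie group with finite centre, and $\fg=\fk\oplus\fp$ is a Cartan decomposition of its Lie algebra, with involution $\theta$. We give $\fg$ the inner product $\langle X,Y\rangle=-\operatorname{tr}(\ad X\ad\theta Y)$. For a discrete subgroup $\Gamma\le G$ and $g\in G$ let
\[
\delta_\Gamma(g)=\inf\Big(\{1\}\cup\big\{\|\Ad(g)X\| : X\in\fg\setminus\{0\},\ \exp X\in\Gamma\big\}\Big).
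\]
Up to constants this is the injectivity radius of $G/\Gamma$ at $g\Gamma$, truncated at $1$. For a one-parameter subgroup $F=\{g_t\}$ of $G$ put
\[
\Thick_\Gamma(F)=\Big\{g\in G:\inf_{t\in\R}\delta_\Gamma(g_tg)>0\Big\}.
\]
This set is right $\Gamma$-invariant, and the corresponding orbits in $G/\Gamma$ will be called \emph{thick}. The word refers to the thick--thin decomposition, not to Hausdorff dimension. We call $F$ \emph{diagonalisable} if $\Ad(F)$ is diagonalisable over $\CC$.

When $\Gamma$ is a lattice, the thick orbits are the bounded ones \cite[Theorem 1.12]{Rag}. Dani \cite{Dani} proved that in rank one they form a winning set for Schmidt's game. Kleinbock and Margulis \cite{KM96} obtained full Hausdorff dimension in any rank, and Kleinbock and Weiss \cite{KW13} obtained a winning property for a game that depends on $F$. The last two results do not produce a point that is bounded for two different flows. That would follow from the \emph{hyperplane absolute winning} (HAW) property, which is recalled in Section~\ref{sec:games}.

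\begin{conj}[An, Guan and Kleinbock, 2015]\label{conj:AGK}
If $\Gamma$ is a lattice in a Lie group and $F$ is diagonalisable, then the points of the quotient with bounded $F$-orbit form an HAW set.
\end{conj}

The conjecture was posed in \cite{AGK} and proved there for $\SL_3(\R)/\SL_3(\Z)$. Beresnevich, Nesharim and Yang \cite{BNY} proved its Diophantine counterpart for weighted badly approximable vectors. Very recently Wu treated weighted matrices \cite{Wu1} and then proved Conjecture~\ref{conj:AGK} in full \cite{Wu2}, together with a conjecture of Guan and Wu \cite{GW} on bounded geodesics in locally symmetric spaces of finite volume. In higher rank the proof in \cite{Wu2} relies on the arithmeticity of $\Gamma$.

Much less is known for general discrete subgroups. The basic fact is the following theorem; see \cite{KaMa} or \cite[Chapter XI]{Rag}.

\begin{thm}[Kazhdan and Margulis, 1968]\label{thm:KaMa}
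If $G$ has no compact factors, there is $\delta_0>0$ such that every discrete subgroup $\Gamma\le G$ satisfies $\delta_\Gamma(g)\ge\delta_0$ for some $g\in G$.
\end{thm}

Gelander, Levit and Margulis \cite{GLM} gave an effective version by means of a random walk that tends to return to the thick part. Fraczyk and Gelander \cite{FG} found points of arbitrarily large injectivity radius when $G$ is simple of higher rank and $\Gamma$ has infinite covolume. These results do not control a whole orbit of a flow. In negative curvature one can avoid a family of disjoint horoballs or tubes by geometric arguments: see Parkkonen and Paulin \cite{PP05,PP10} for universal constants, and Weil \cite{Weil} for winning properties. In higher rank the thin part need not be such a family. This leaves the following problem. We have not seen it stated in this generality, and we know of no earlier result that gives even one thick orbit for a general discrete subgroup in higher rank.

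\begin{problem*}
Does Conjecture~\ref{conj:AGK} hold for thick orbits when $\Gamma$ is an arbitrary discrete subgroup of $G$? Does Theorem~\ref{thm:KaMa} hold along entire orbits?
\end{problem*}

We answer both questions in the affirmative.

\begin{thm}\label{thm:HAW}
For every discrete subgroup $\Gamma\le G$ and every diagonalisable one-parameter subgroup $F\le G$, the set $\Thick_\Gamma(F)$ is HAW in $G$.
\end{thm}

\begin{cor}\label{cor:intersection}
For any discrete subgroups $\Gamma_1,\Gamma_2,\dots$ and any diagonalisable one-parameter subgroups $F_1,F_2,\dots$ of $G$, the set $\bigcap_{i}\Thick_{\Gamma_i}(F_i)$ has Hausdorff dimension $\dim G$ in every nonempty open subset of $G$.
\end{cor}

Unlike Conjecture~\ref{conj:AGK}, Theorem~\ref{thm:HAW} does not extend to all Lie groups. In the affine group of the line, with $\Gamma$ the integer translations and $F$ the dilations, no orbit is thick.

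The next statement removes the finite volume hypothesis from Wu's theorem on geodesics. Locally symmetric manifolds are always assumed connected and complete.

\begin{thm}\label{thm:sphere}
Let $M$ be a locally symmetric manifold of noncompact type, and let $x\in M$. The unit vectors at $x$ such that the injectivity radius of $M$ is bounded below along the complete geodesic they define form an HAW subset of the unit sphere of $T_xM$.
\end{thm}

The answer to the second question is as follows.

\begin{thm}\label{thm:uniform}
Suppose that $G$ has no compact factors, and let $v\in\fp$. There is $\eps>0$ such that for every discrete subgroup $\Gamma\le G$ there is $g\in G$ with
\[
\delta_\Gamma(\exp(tv)g)\ge\eps\qquad\text{for all }t\in\R .
\]
If $G$ is simple, $\eps$ can be chosen independently of $v$.

In particular, for every irreducible symmetric space $\widetilde M$ of noncompact type there is $\eps'>0$ with the following property. For every manifold $M$ covered by $\widetilde M$ and every complete geodesic of $\widetilde M$, some isometric copy of this geodesic projects into the part of $M$ where the injectivity radius is at least $\eps'$.
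\end{thm}

All three theorems will be derived from one statement about fractals. Let $\fa\subseteq\fp$ be a maximal abelian subspace, and write $a_s=\exp s$ for $s\in\fa$. For a restricted root $\alpha$ define $H_\alpha\in\fa$ by $\langle H_\alpha,\cdot\rangle=\alpha$. Fix a nonzero $H_0\in\fa$ and put
\begin{gather*}
\Psi=\{\alpha:\alpha(H_0)>0\},\qquad \fu=\bigoplus_{\alpha\in\Psi}\fg_\alpha,\qquad \fb=\operatorname{span}\{H_\alpha:\alpha\in\Psi\},\\
\cO=\Big\{H\in\sum_{\alpha\in\Psi}\R_{>0}H_\alpha:\ \alpha(H)>0\text{ for all }\alpha\in\Psi\Big\}.
\end{gather*}
The set $\cO$ is an open cone in $\fb$. It contains $H_0$, because the definition of the inner product gives
\begin{equation}\label{eq:H0}
H_0=2\sum_{\alpha\in\Psi}(\dim\fg_\alpha)\,\alpha(H_0)H_\alpha .
\end{equation}
Let $\E=\fu\oplus\E'$, where $\E'$ is a Euclidean space, possibly zero. For $z=(x,x')\in\E$ put $u(z)=\exp x$.

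\begin{thm}\label{thm:fractal}
Suppose that $G$ has trivial centre. Let $\mu$ be an Ahlfors regular absolutely decaying measure on $\E$ with compact support $J$, let $\cH\subseteq\cO$ be compact, and let $\delta_0>0$. Then there is $\eps>0$ with the following property. For every discrete subgroup $\Gamma\le G$ with $\delta_\Gamma(e)\ge\delta_0$ and every $1$-Lipschitz map $H:J\to\cH$ there is $z\in J$ such that
\[
\delta_\Gamma\big(a_{tH(z)}u(z)\big)\ge\eps\qquad\text{for all }t\ge0 .
\]
\end{thm}

We use two things from \cite{BNY}. The first is a criterion for the HAW property in terms of fractals. The second, also used in \cite{Wu1,Wu2}, is the device of controlling additional diagonal translates with a tolerance that deteriorates exponentially away from the given flow. Our nondivergence estimate, Theorem~\ref{thm:QND}, combines the method of Kleinbock and Margulis \cite{KM98} with Zassenhaus neighbourhoods, as Buenger and Zheng \cite{BZ} did in rank one.

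Let us explain what has to change for general $\Gamma$. In \cite{BNY,Wu1,Wu2} the orbit lies in a space of lattices. If an integral multivector is short on a whole ball of parameters, an auxiliary diagonal matrix makes it much shorter, and this has been excluded earlier in the game. A general discrete group preserves no lattice, so only elements of $G$ are available, and the natural ones may fix the multivector. We therefore do not try to shorten it. Lemma~\ref{lem:key} gives a diagonal element after which the multivector stays bounded on an \emph{exponentially larger ball}. All the troublesome multivectors of this larger ball are then visible at a single point of $G/\Gamma$. There they can be counted (Proposition~\ref{prop:count}), and there are few enough to be avoided one at a time.

\subsection*{Organisation of this paper}
Section~\ref{sec:games} contains the facts we need about winning sets and fractal measures, and deduces Theorems~\ref{thm:HAW}, \ref{thm:sphere} and~\ref{thm:uniform} from Theorem~\ref{thm:fractal}. The counting and nondivergence estimates are proved in Section~\ref{sec:QND}, and Theorem~\ref{thm:fractal} in Section~\ref{sec:proof}.

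\subsection*{Notation and conventions}
Replacing $G$ and $\Gamma$ by their images under $\Ad$ keeps $\Gamma$ discrete and does not increase $\delta_\Gamma$. So from now on $G$ has trivial centre and is regarded as a closed subgroup of $\SL(\fg)$. We put $d=\dim\fg$, write $gX$ for $\Ad(g)X$, and use the same notation for the actions of $G$ and $\fg$ on the exterior algebra $V=\bigwedge\fg$. With $\|h\|$ the operator norm,
\begin{equation}\label{eq:delta}
\delta_\Gamma(hg)\ge\|h^{-1}\|^{-1}\delta_\Gamma(g),\qquad \delta_{g\Gamma g^{-1}}(h)=\delta_\Gamma(hg).
\end{equation}
In particular, $\delta_\Gamma$ is continuous and left invariant under $K=\exp\fk$.

Balls are closed. We write $\lambda B$ for the ball with the same centre as $B$ and $\lambda$ times its radius, $B(S,r)$ for the union of the balls of radius $r$ centred in $S$, and $\|f\|_B=\sup_B\|f\|$. Constants implied by $\ll$, $\gg$ and $O(\cdot)$ may depend on the data $G,H_0,\mu,\cH,\delta_0$ of Theorem~\ref{thm:fractal}, but never on $\Gamma$ or on the map $H$.

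\section{Winning sets and fractal measures}\label{sec:games}

\begin{defn}[\cite{BFKRW}]
In the \emph{hyperplane absolute game} on a Euclidean space, Bob picks $\beta\in(0,1/3)$ and a ball $B_0$. Given his ball $B_i$, of radius $r_i$, Alice removes a neighbourhood of an affine hyperplane of radius at most $\beta r_i$. Bob then picks a ball $B_{i+1}$ of radius at least $\beta r_i$ in what is left of $B_i$. A set is \emph{HAW} if Alice can force $\bigcap_iB_i$ to meet it. A subset of a manifold is HAW if it is so in every chart, with $B_0$ required to lie in the range of the chart.
\end{defn}

We use the following properties; see \cite{BFKRW}, \cite[\S3]{KW15} and \cite[\S2]{GW}.
\begin{itemize}
\item[(W1)] Countable intersections of HAW sets are HAW, and HAW sets have full Hausdorff dimension in every nonempty open set.
\item[(W2)] The HAW property is local and is preserved by diffeomorphisms. If $S$ is HAW in $M_1$, then $S\times M_2$ is HAW in $M_1\times M_2$.
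\item[(W3)] If $Z\subseteq M_1$ is closed and is a finite union of submanifolds of positive codimension, then a set that is HAW in $M_1\setminus Z$ is HAW in $M_1$.
\end{itemize}
Corollary~\ref{cor:intersection} follows from Theorem~\ref{thm:HAW} and (W1).

\begin{defn}
A nonzero Borel measure $\mu$ on a Euclidean space is \emph{Ahlfors regular}, of dimension $h>0$, if $r^h\ll\mu(B)\ll r^h$ for all balls $B$ centred in $\supp\mu$ with small enough radius $r$. It is \emph{absolutely decaying} if there is $\xi>0$ such that $\mu(B\cap B(\Pi,\eps r))\ll\eps^\xi\mu(B)$ for all such balls, all affine hyperplanes $\Pi$ and all $\eps>0$.
\end{defn}

\begin{prop}[{\cite[Proposition 11]{BNY}}]\label{prop:criterion}
A Borel subset of a Euclidean space that meets the support of every compactly supported Ahlfors regular absolutely decaying measure is HAW.
\end{prop}

\subsection{Reduction to Theorem~\ref{thm:fractal}}

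All the sets of thick orbits below are $F_\sigma$, hence Borel. Let $P$ be the parabolic subgroup of those $p\in G$ for which $\{a_{tH_0}pa_{-tH_0}:t\ge0\}$ is bounded. It depends only on $\Psi$, and $(p,x)\mapsto p\exp x$ is a diffeomorphism of $P\times\fu$ onto an open subset of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:HAW}]
The generator of $F$ is a sum of commuting elliptic and hyperbolic elements. The elliptic part generates a bounded group, so by \eqref{eq:delta} it may be discarded. Also $\Thick_\Gamma(gFg^{-1})=g\,\Thick_\Gamma(F)$. Hence we may assume that $F=\{a_{tH_0}\}$ with $H_0\in\fa$, and that $H_0\neq0$, the other case being trivial.

Let $T$ be the set of $g$ with $\inf_{t\ge0}\delta_\Gamma(a_{tH_0}g)>0$. By \eqref{eq:delta}, $PT=T$. Given $g_0\in G$, apply Theorem~\ref{thm:fractal} to $g_0\Gamma g_0^{-1}$, with $\E=\fu$ and the constant map $H=H_0$. By Proposition~\ref{prop:criterion}, the set $\{x\in\fu:\exp(x)g_0\in T\}$ is HAW. By (W2), $T$ is HAW in $P\exp(\fu)g_0$ for every $g_0$, hence in $G$. The same holds for $-H_0$, and (W1) completes the proof.
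\end{proof}

For the geometric statements, let $G$ be the identity component of the isometry group of $\widetilde M$, and let $o\in\widetilde M$ be the point fixed by $K$. Write $M=\Gamma_1\backslash\widetilde M$, with $\Gamma_1$ discrete and torsion-free, and put $\Gamma=\Gamma_1\cap G$.

\begin{lem}\label{lem:inj}
For every $\eps>0$ there is $\eps'>0$, depending only on $\eps$ and $\widetilde M$, such that $\delta_\Gamma(g)\ge\eps$ implies that $M$ has injectivity radius at least $\eps'$ at the image of $g^{-1}o$.
\end{lem}

\begin{proof}
The isometries moving $o$ by at most $1$ form a compact set. So there is $N$ such that among any $N$ of them two have their quotient in $\exp B(0,\eps/2)$. If a nontrivial $\gamma\in g\Gamma_1g^{-1}$ moved $o$ by at most $1/N$, this would apply to $\gamma,\dots,\gamma^N$. Some nontrivial power of $\gamma$ would then lie in $\exp B(0,\eps/2)$, contradicting $\delta_\Gamma(g)\ge\eps$. Take $\eps'=1/(2N)$.
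\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let $x$ be the image of $g^{-1}o$. The geodesics through $g^{-1}o$ are the curves $(\exp(tv)g)^{-1}o$ with $v\in\fp$. Let $S$ be the set of unit vectors $v\in\fp$ with $\inf_{t\ge0}\delta_\Gamma(\exp(tv)g)>0$. By Lemma~\ref{lem:inj} it suffices to show that $S\cap(-S)$ is HAW, and hence that $S$ is. The singular vectors form a closed semialgebraic set of positive codimension, so by (W3) we may restrict to regular vectors.

Take $H_0$ regular, and let $\Sigma$ be a bounded section of its open Weyl chamber by an affine hyperplane $\E'$. Formula \eqref{eq:H0} holds for every element of the chamber, so $\Sigma\subseteq\cO$. The map $(k,H)\mapsto k^{-1}H/\|H\|$ identifies the regular unit vectors with $(Z_K(\fa)\backslash K)\times\Sigma=(P\backslash G)\times\Sigma$. The space $P\backslash G$ is covered by the charts $y\mapsto P\exp(y)k_0$, where $y\in\fu$ and $k_0\in K$. By \eqref{eq:delta}, in such a chart $S$ becomes
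\[
S'=\Big\{(y,H)\in\fu\times\Sigma:\inf_{t\ge0}\delta_\Gamma\big(a_{tH}\exp(y)k_0g\big)>0\Big\}.
\]
Regard $\E'$ as a Euclidean space. Theorem~\ref{thm:fractal}, with $H(z)$ the second coordinate of $z$, shows that $S'$ meets every support as in Proposition~\ref{prop:criterion} that lies in $\fu\times\Sigma$. So the union of $S'$ with the complement of $\fu\times\Sigma$ is HAW in $\E$. Hence $S'$ is HAW in $\fu\times\Sigma$, and (W2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The case $v=0$ is Theorem~\ref{thm:KaMa}. Otherwise, after conjugating by $K$ and rescaling, $v$ is a unit vector $H_0\in\fa$. Let $\cH\subseteq\cO$ be a compact neighbourhood of $H_0$ in $\fb$, and let $H\in\cH$. Take $g_0$ with $\delta_\Gamma(g_0)\ge\delta_0$ from Theorem~\ref{thm:KaMa}. Theorem~\ref{thm:fractal}, for Lebesgue measure on the unit ball of $\fu$, gives $g_1$ with $\delta_\Gamma(a_{tH}g_1)\ge\eps_1$ for $t\ge0$. A second application, to $-H_0$ and $g_1\Gamma g_1^{-1}$, gives $y\in\theta\fu$ with $\|y\|\le1$ and $\delta_\Gamma(a_{tH}\exp(y)g_1)\ge\eps_2$ for $t\le0$. Neither $\eps_1$ nor $\eps_2$ depends on $\Gamma$ or on $H\in\cH$. For $t\ge0$ we have $\|a_{tH}y\|\le1$, so $\delta_\Gamma(a_{tH}\exp(y)g_1)\gg\eps_1$ by \eqref{eq:delta}. Thus $g=\exp(y)g_1$ is as required.

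If $G$ is simple, then $\fu$ and $\theta\fu$ generate $\fg$, because they generate a nonzero ideal. An element of $\fa$ orthogonal to $\fb$ commutes with both, so $\fb=\fa$. Finitely many sets $\cH$ therefore cover the unit sphere of $\fa$, and $\eps$ is independent of $v$. The geometric statement follows from Lemma~\ref{lem:inj}.
\end{proof}

\subsection{Polynomials on fractals}

For the rest of the paper $\mu$ and $J$ are as in Theorem~\ref{thm:fractal}, and $h$ is the dimension of $\mu$. We consider polynomial maps $f$ of degree at most $D=d^2$ with values in a Euclidean space. By the equivalence of norms on polynomials, for every ball $B$ with centre $z$ and every $\lambda\ge1$,
\begin{align}
\|f\|_{\lambda B}&\ll\lambda^D\|f\|_B,\label{eq:P1}\\
\|f-f(z)\|_B&\ll\lambda^{-1}\|f\|_{\lambda B}.\label{eq:P2}
\end{align}

\begin{lem}\label{lem:good}
There are $\nu,r_0>0$ such that for every such $f\ne0$, every ball $B$ centred in $J$ of radius at most $r_0$ and every $\eps>0$,
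\[
\mu\big(\{z\in B:\|f(z)\|\le\eps\|f\|_B\}\big)\ll\eps^\nu\mu(B).
\]
\end{lem}

This is due to Kleinbock, Lindenstrauss and Weiss \cite[\S7]{KLW}, and a proof is recalled in the appendix. It says that $\|f\|$ is a good function with respect to $\mu$, and it implies that $\sup_{B\cap J}\|f\|\gg\|f\|_B$. The next statement is therefore a special case of the theorem on marked points of Kleinbock and Margulis \cite[Theorem 4.1]{KM98}, in its version for Federer measures \cite[Theorem 2.1]{Kl08}. We decrease $r_0$ if necessary.

\begin{thm}\label{thm:poset}
Let $B$ be a ball centred in $J$ of radius at most $r_0$, and let $\cP$ be a partially ordered set whose chains have at most $d$ elements. For $W\in\cP$ let $f_W$ be a polynomial map of degree at most $D$ with $\|f_W\|_B\ge1$. Suppose that for each $z$ only finitely many $W$ satisfy $\|f_W(z)\|\le1$. Let $0<\eps<1$. Then for all $z\in B$ outside a set of measure $O(\eps^\nu\mu(B))$ there is a chain in $\cP$, possibly empty, such that
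\begin{enumerate}
\item[(i)] $\|f_W(z)\|\le1$ for every $W$ in the chain;
\item[(ii)] $\|f_W(z)\|\ge\eps$ for every $W\in\cP$ comparable with all members of the chain.
\end{enumerate}
\end{thm}

\subsection{An avoidance lemma}

The following is a form of the potential argument that underlies Cantor winning sets \cite{BHNS}. We prove it directly, since the uniformity of $\ell_0$ matters.

\begin{lem}\label{lem:avoid}
Given $N,c>0$, the following holds for every sufficiently large $\ell_0$. Let $A_{n,\ell}\subseteq J$ be sets indexed by the integers $n\ge\ell\ge\ell_0$, such that
\begin{equation}\label{eq:sparse}
\mu\Big(B\big(A_{n,\ell}\cap B,\,e^{-n-N\ell}\big)\Big)\le e^{-c\ell}\mu(B)
\end{equation}
for every ball $B$ of radius $e^{-n}$ centred in $J$. Then these sets do not cover $J$.
\end{lem}

\begin{proof}
After decreasing $c$ we have $\omega:=h-c/(2N)>0$. Let $b$ be a large integer, and put $\varrho_k=e^{-bk}$ for $k\ge1$. For a ball $B$ of radius $\varrho_k$ centred in $J$, choose a maximal $5\varrho_{k+1}$-separated subset of $J\cap\frac12B$. Call the balls of radius $\varrho_{k+1}$ about its points the \emph{children} of $B$. They lie in $B$, and by Ahlfors regularity their number is $\gg e^{hb}$. Fix $b$ so that this number is at least $2e^{\omega b}$, and let $\ell_0>b$.

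We construct nested balls $B_k$ of radius $\varrho_k$ centred in $J$, and families $\cA_k$ of balls, such that
\begin{equation}\label{eq:potential}
\sum_{B'\in\cA_k}\operatorname{radius}(B')^\omega\le\varrho_{k+1}^\omega .
\end{equation}
Start with any $B_1$ and $\cA_1=\varnothing$. By \eqref{eq:potential}, each member of $\cA_k$ meets at most one child of $B_k$. So there is a child $B_{k+1}$ such that the members meeting it contribute at most $\frac12\varrho_{k+2}^\omega$ to the sum. Put these members in $\cA_{k+1}$.

Next let $bk<n\le b(k+1)$ and $\ell_0\le\ell\le n$. Apply \eqref{eq:sparse} to the ball of radius $e^{-n}$ concentric with $B_{k+1}$. By Ahlfors regularity, $A_{n,\ell}\cap B_{k+1}$ can be covered by $O(e^{(hN-c)\ell})$ balls of radius $2e^{-n-N\ell}$. Add all these balls to $\cA_{k+1}$. Their total contribution is at most a constant depending on $b$ times $\varrho_{k+2}^\omega\sum_{\ell\ge\ell_0}e^{-c\ell/2}$. For large $\ell_0$ this is below $\frac12\varrho_{k+2}^\omega$, so \eqref{eq:potential} persists.

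The point $z\in\bigcap_kB_k$ lies in $J$. If it lay in some $A_{n,\ell}$, a fixed ball containing $z$ would belong to $\cA_k$ for all large $k$, contradicting \eqref{eq:potential}.
\end{proof}

\section{Discrete subgroups and quantitative nondivergence}\label{sec:QND}

Fix a discrete subgroup $\Gamma\le G$. Write $\delta=\delta_\Gamma$ and
\[
L=\{X\in\fg:\exp X\in\Gamma\}.
\]
Let $\sigma(X)$ be the spectral radius of $\ad X$. Since $\|X\|$ is the Hilbert--Schmidt norm of $\ad X$,
\begin{equation}\label{eq:sigma}
\sigma(X)\le\|gX\|\qquad\text{for all }g\in G .
\end{equation}
By Lie's theorem, $\sigma$ is a seminorm on every nilpotent subalgebra. The next lemma collects classical facts that go back to Zassenhaus, Kazhdan--Margulis and Malcev.

\begin{lem}\label{lem:nil}
There are $\zeta>0$ and $m\in\N$, depending only on $G$, with the following properties.
\begin{enumerate}
\item[(i)] For each $g\in G$, the set $\{X\in L:\|gX\|\le\zeta\}$ lies in a nilpotent subalgebra.
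\item[(ii)] Let $W$ be a subspace of a nilpotent subalgebra that is spanned by elements of $L$. Then the additive group $\Lambda_W$ generated by $L\cap W$ is a lattice in $W$, and $m\Lambda_W\subseteq L$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Conjugating $\Gamma$, we may take $g=e$. For small $\zeta$, the elements $\exp X$ in question lie in a connected nilpotent Lie subgroup \cite[Theorem 8.16]{Rag}. In a suitable basis of $\fg_\CC$ this subgroup is block diagonal, each block being upper triangular with constant diagonal. The matrices of this shape form an associative algebra that is nilpotent as a Lie algebra. It contains each $\ad X$, by the power series for the logarithm.

(ii) The Baker--Campbell--Hausdorff formula makes the nilpotent subalgebra $\fn\supseteq W$ a group, and $\exp:\fn\to G$ a homomorphism. So $L\cap\fn$ is a subgroup. Consider the free $d$-step nilpotent Lie algebra over $\Q$ on $Y_0,\dots,Y_d$, with the same group law. It is the rational Malcev completion of the group generated by the $Y_i$ (see \cite[Chapter II]{Rag}). Hence $m_1(Y_0+\dots+Y_d)$ lies in that group for some $m_1\in\N$. Substituting integer multiples of elements of $L\cap W$ for the $Y_i$ gives
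\begin{equation}\label{eq:malcev}
m_1(\Z X_0+\dots+\Z X_d)\subseteq L\qquad\text{for all }X_0,\dots,X_d\in L\cap W .
\end{equation}
In particular $L$ contains lattices of $W$. As $0$ is isolated in $L$, every additive group contained in $L$ is discrete, and the covolumes of these lattices have a positive infimum. Choose such a lattice $\Delta$ with covolume less than twice the infimum. For $X\in L\cap W$, the group $m_1(\Delta+\Z X)$ lies in $L$ by \eqref{eq:malcev}. Comparing covolumes gives $[\Delta+\Z X:\Delta]<2m_1^d$. Thus $m=(2m_1^d)!$ satisfies $m\Lambda_W\subseteq\Delta\subseteq L$.
\end{proof}

\begin{defn}
Put $\sigma_0=1/(10m)$. A nonzero subspace $W\subseteq\fg$ is \emph{admissible} if it lies in a nilpotent subalgebra and is spanned by elements $X\in L$ with $\sigma(X)\le\sigma_0$. In this case $p_W\in V$ denotes the wedge product of a basis of $\Lambda_W$. We also put $p_{\{0\}}=1$.
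\end{defn}

\begin{lem}\label{lem:mink}
Let $W$ be admissible of dimension $k$, and let $g\in G$. Suppose that $\|gX\|\ge\lambda>0$ for all nonzero $X\in L\cap W$. Then $\|gp_W\|\gg\lambda^k$, and $W$ has a basis $X_1,\dots,X_k\in L$ with $\|gX_i\|\ll\lambda^{1-k}\|gp_W\|$. In particular, we always have $\delta(g)\ll\|gp_W\|^{1/k}$.
\end{lem}

\begin{proof}
Apply the two theorems of Minkowski to the lattice $g(m\Lambda_W)$.
\end{proof}

For an arithmetic group, multivectors can be counted as lattice points. The next proposition is the substitute. The difficulty is that a basis of $W$ of polynomial size may exponentiate to elements of $\Gamma$ of exponential size. The condition on $\sigma$ in the definition overcomes this.

\begin{prop}\label{prop:count}
There is $C_1\ge1$, depending only on $G$, such that if $R\ge2$ and $\delta(g)\ge1/R$, then at most $R^{C_1}$ admissible subspaces $W$ satisfy $\|gp_W\|\le R$.
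\end{prop}

\begin{proof}
Conjugating $\Gamma$, we may take $g=e$.

\emph{Step 1.} We show that each such $W$ has a basis $X_1,\dots,X_k\in L$ such that, with $W_i=\operatorname{span}(X_1,\dots,X_i)$,
\begin{equation}\label{eq:basis}
\|X_i\|\le R^{O(1)}\qquad\text{and}\qquad\sigma(X_i-Y_i)\le\tfrac1{10}\ \text{ for some }Y_i\in W_{i-1}.
\end{equation}
Suppose that $X_1,\dots,X_{i-1}$ have been chosen. Nonzero vectors of $\Lambda_W$ have norm at least $1/(mR)$, so $\Lambda_W\cap W_{i-1}$ has covolume $\gg R^{-d}$. Hence the image $\bar\Lambda$ of $\Lambda_W$ in $W/W_{i-1}$ is a lattice of covolume at most $R^{O(1)}$.

Let $\Omega$ be the image of $\{X\in W:\sigma(X)\le\sigma_0\}$ in $W/W_{i-1}$. It is convex and symmetric, and it contains $B(0,\sigma_0)$. Since $W$ is admissible, it contains a nonzero point of $\bar\Lambda$. If this point has norm greater than $T\ge1$, then by convexity $\Omega\cap B(0,T)$ has volume $\gg T$. By Minkowski's theorem with a suitable $T=R^{O(1)}$, in either case $\Omega$ contains a nonzero point of $\bar\Lambda$ of norm at most $R^{O(1)}$. Lift it to $X'\in\Lambda_W$, and subtract an integer combination of $X_1,\dots,X_{i-1}$ so that $\|X'\|\le R^{O(1)}$. Then $X_i=mX'$ satisfies \eqref{eq:basis}.

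\emph{Step 2.} Fix $W'=W_{i-1}$. It remains to bound by $R^{O(1)}$ the number of $X\in L$ that lie in a nilpotent subalgebra together with $W'$ and satisfy \eqref{eq:basis} in place of $X_i$.

Let $\fg_\CC=\bigoplus_jU_j$ be the decomposition into joint generalised eigenspaces of $\ad W'$. For any nilpotent subalgebra containing $W'$, each $U_j$ is a sum of its generalised weight spaces. So $\ad X$ preserves $U_j$. By \eqref{eq:basis}, its eigenvalues on $U_j$ lie within $1/10$ of a single number, and hence within $1/5$ of some $c_j\in\frac1{10}\Z[\sqrt{-1}]$. There are at most $R^{O(1)}$ possible tuples $(c_j)$, and we fix one. Now $X$ is determined by $\exp X$, because on $U_j$ the operator $\ad X-c_j$ is the principal logarithm of $e^{-c_j}\exp X$.

Join $j$ and $j'$ when $|c_j-c_{j'}|\le1$. For a connected component $I$ of this graph, let $U_I=\bigoplus_{j\in I}U_j$, let $\pi_I$ be the projection onto $U_I$ along the other summands, and let $c_I$ be one of the $c_j$ with $j\in I$. The map $\pi_I$ is the contour integral of the resolvent of $\ad X$ along the boundary of $\bigcup_{j\in I}B(c_j,1/2)$. This boundary is at distance at least $3/10$ from the spectrum, so Cramer's rule gives $\|\pi_I\|\le R^{O(1)}$. On $U_I$ the operator $\ad X-c_I$ has spectral radius at most $d$ and norm at most $R^{O(1)}$. Integrating over the circle of radius $d+1$ shows in the same way that $e^{\pm(\ad X-c_I)}$ has norm at most $R^{O(1)}$ on $U_I$. Therefore, if $X$ and $X'$ both correspond to the fixed tuple, the element
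\[
\exp(-X')\exp(X)=\sum_Ie^{-(\ad X'-c_I)}\,e^{\ad X-c_I}\,\pi_I
\]
of $\Gamma$ has norm at most $R^{O(1)}$.

Finally, $\|\gamma-1\|\gg1/R$ for all $\gamma\in\Gamma\setminus\{e\}$, and $\|\gamma^{-1}\|\le\|\gamma\|^{d}$. So the elements of $\Gamma$ of norm at most $R^{O(1)}$ are $R^{-O(1)}$-separated in $\operatorname{End}(\fg)$, and there are at most $R^{O(1)}$ of them. Fixing $X'$ and varying $X$ completes the proof.
\end{proof}

Let $\varphi:\E\to G$ be a map whose matrix entries are polynomials of degree at most $d$. For a ball $B$ define
\[
\rho(\varphi,B)=\inf\Big(\{1\}\cup\big\{\|\varphi p_W\|_B^{1/\dim W}:W\text{ admissible}\big\}\Big).
\]
This quantity increases with $B$. By Lemma~\ref{lem:mink},
\begin{equation}\label{eq:deltarho}
\delta(\varphi(z))\ll\rho(\varphi,B)\qquad\text{for all }z\in B .
\end{equation}
The next theorem says that the reverse inequality holds at most points.

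\begin{thm}\label{thm:QND}
Put $\nu_1=\nu/(d+1)$. For every ball $B$ centred in $J$ of radius at most $r_0$ and every $\eps>0$,
\[
\mu\big(\{z\in B:\delta(\varphi(z))<\eps\rho(\varphi,B)\}\big)\ll\eps^{\nu_1}\mu(B).
\]
\end{thm}

\begin{proof}
We may assume that $\eps$ is small in terms of $G$. Put $\eps_1=\eps^{1/(d+1)}$ and $\rho_1=\eps_1^d\rho(\varphi,B)$. Apply Theorem~\ref{thm:poset}, with $\eps_1$ in place of $\eps$, to the admissible subspaces ordered by inclusion and to $f_W=\rho_1^{-\dim W}\varphi p_W$. The finiteness hypothesis holds by Proposition~\ref{prop:count}. Let $z$ admit a chain $W_1\subset\dots\subset W_r$ as in that theorem, and put $W_0=\{0\}$ and $g=\varphi(z)$. It suffices to show that $\delta(g)\ge\eps_1\rho_1$.

Suppose that $X\in L$ is nonzero and $\|gX\|<\eps_1\rho_1$. Let $i$ be the largest index with $X\notin W_i$, and let $W=W_i+\R X$. This subspace is comparable with every member of the chain. If it were admissible, then $\Lambda_W\supseteq\Lambda_{W_i}+\Z X$ and (i) would give
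\[
\|gp_W\|\le\|gp_{W_i}\|\,\|gX\|<\eps_1\rho_1^{\dim W},
\]
contrary to (ii). Since $\sigma(X)\le\sigma_0$ by \eqref{eq:sigma}, we conclude that $W$ lies in no nilpotent subalgebra. In particular $X\notin W_r$, so $i=r$.

This argument applies to every such $X$. Hence, if $r\ge1$, Lemma~\ref{lem:mink} applies to $W_r$ with $\lambda=\eps_1\rho_1$. It gives a basis of $W_r$ of elements $X_j\in L$ with $\|gX_j\|\ll\eps_1^{1-d}\rho_1\le\eps_1$. For small $\eps$, Lemma~\ref{lem:nil}(i) now places $W=W_r+\R X$ in a nilpotent subalgebra. The same is trivially true if $r=0$. This contradiction shows that $X$ does not exist.
\end{proof}

\section{Proof of Theorem~\ref{thm:fractal}}\label{sec:proof}

Let $\cH'\subseteq\cO$ be a compact neighbourhood of $\cH$ in $\fb$, and let $\cC=\R_{>0}\cH'$. Then $\|s\|\ll\alpha(s)\le\|s\|$ for $s\in\cC$ and $\alpha\in\Psi$. For $z\in J$ and $n\ge0$ write
\[
B_n(z)=B(z,e^{-n}),\qquad \delta_s(z)=\delta(a_su(z)),\qquad \rho_s(z,n)=\rho(a_su,B_n(z)).
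\]
The function $\rho_s(z,n)$ is nonincreasing in $n$. We shall see that it is bounded below for small $n$ and comparable to $\delta_s(z)$ for large $n$. The task is to choose $z$ so that little is lost in between.

We begin with some linear algebra. For $\Theta\subseteq\Psi$ put $\fu_\Theta=\bigoplus_{\alpha\in\Theta}\fg_\alpha$. Let $V_0\subseteq V$ be the subspace annihilated by $\fu_\Theta$ and $\theta\fu_\Theta$. Let $V_1=V_0^\perp$, and let $V_1^+\subseteq V_1$ be the subspace annihilated by $\fu_\Theta$. The adjoint of $X\in\fg$ on $V$ is $-\theta X$, so all three spaces are invariant under $\fa$ and $\fu_\Theta$. A unit vector $X\in\fg_\alpha$ satisfies $[X,-\theta X]=H_\alpha$, and hence
\[
\langle H_\alpha v,v\rangle=\|(\theta X)v\|^2-\|Xv\|^2\qquad(v\in V).
\]
Two facts follow.
\begin{itemize}
\item[(R1)] Each $H_\alpha$ with $\alpha\in\Theta$ annihilates $V_0$.
\item[(R2)] If $\chi$ is a weight of $\fa$ on $V_1^+$, then the numbers $\chi(H_\alpha)$, $\alpha\in\Theta$, are nonnegative and not all zero.
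\end{itemize}

The first part of the next lemma is a quantitative form of an argument of Shah \cite[\S5]{Shah}.

\begin{lem}\label{lem:ends}
There is $c_0>0$ such that for all $s\in\cC$ and $z\in J$:
\begin{enumerate}
\item[(i)] $\rho_s(z,n)\gg1$ if $0\le n\le c_0\|s\|$;
\item[(ii)] $\delta_s(z)\gg\rho_s(z,n)$ if $n\ge\max_{\alpha\in\Psi}\alpha(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $\Theta=\Psi$, and write $p\in V$ as $p_0+p_1\in V_0\oplus V_1$. By (R1), $a_su(\cdot)$ fixes $p_0$. Let $\pi$ be the orthogonal projection onto $V_1^+$, which commutes with $a_s$. If $p_1\ne0$, then the span of $\exp(\fu)p_1$ meets $V_1^+$ nontrivially by Engel's theorem, so the polynomial $\pi up_1$ is nonzero. By compactness and \eqref{eq:P1}, $\|\pi up_1\|_{B_n(z)}\gg e^{-Dn}\|p_1\|$. By (R2), the weights on $V_1^+$ are positive on $\cO$, so they are at least $c\|s\|$ on $\cC$ for some $c>0$. Thus
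\[
\|a_sup\|_{B_n(z)}\gg\|p_0\|+e^{c\|s\|-Dn}\|p_1\|\ge\|p\|
\]
for $n\le c\|s\|/D$. Finally, $\|p_W\|\gg1$ for admissible $W$, by Lemma~\ref{lem:mink} and $\delta(e)\ge\delta_0$.

(ii) We may assume that $\delta_s(z)<\sigma_0$. Let $X\in L$ be nonzero with $\|a_su(z)X\|\le\sigma_0$. By \eqref{eq:sigma} the line $\R X$ is admissible. For $z'\in B_n(z)$ we have $u(z')=\exp(y)u(z)$ with $y\in\fu$ and $\|y\|\ll e^{-n}$, so $\|a_sy\|\ll1$. Hence $\rho_s(z,n)\le\|a_suX\|_{B_n(z)}\ll\|a_su(z)X\|$.
\end{proof}

The next lemma is the key step. It concerns the scales $n$ that are far from all the numbers $\alpha(s)$.

\begin{lem}\label{lem:key}
There is $c_1\in(0,1]$ with the following property. Let $s\in\cC$ and $n\ge j\ge1$, and suppose that $|\alpha(s)-n|\ge2dj$ for all $\alpha\in\Psi$. Then there is $s'=s'(s,n,j)\in\fb$ with $\|s'-s\|\le j/2$ such that
\[
\|a_{s'}up\|_{B_{n-c_1j}(z)}\ll\|a_sup\|_{B_n(z)}\qquad\text{for all }z\in J\text{ and }p\in V .
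\]
\end{lem}

\begin{proof}
Let $\Theta=\{\alpha\in\Psi:\alpha(s)>n\}$. All roots of $\Psi$ are positive on $s$, so $\fu_\Theta$ is an ideal of $\fu$. Put
\[
s'=s-\frac{j}{2\sum_{\alpha\in\Psi}\|H_\alpha\|}\sum_{\alpha\in\Theta}H_\alpha .
\]
Then $\|s'-s\|\le j/2$, so $a_{s'-s}$ has norm at most $e^{dj/2}$ on $V$. By (R1) it is the identity on $V_0$. By (R2) it has norm at most $e^{-cj}$ on $V_1^+$, for some constant $c\in(0,1]$. We take $c_1=c/D$.

Normalise $p$ so that $\|a_sup\|_{B_n(z)}=1$, and put $q=u(z)p$. Right multiplication by $u(z)^{\pm1}$ on $\exp\fu$ is a polynomial map in exponential coordinates, with coefficients bounded uniformly in $z\in J$. Together with \eqref{eq:P1} this gives
\begin{equation}\label{eq:given}
\|a_s\exp(y)q\|\ll1\qquad\text{for }y\in\fu,\ \|y\|\ll e^{-n},
\end{equation}
and it reduces the lemma to
\begin{equation}\label{eq:wanted}
\|a_{s'}\exp(y)q\|\ll1\qquad\text{for }y\in\fu,\ \|y\|\ll e^{-n+c_1j}.
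\end{equation}

Let $y$ be as in \eqref{eq:wanted}, and let $y_1$ be its component in $\fu_{\Psi\setminus\Theta}$. Since $\fu_\Theta$ is an ideal, $\exp y=\exp(y_1)\exp(y_2)$ with $y_2\in\fu_\Theta$ and $\|y_2\|\ll\|y\|$. For $\alpha\in\Psi\setminus\Theta$ we have $\alpha(s')\le n-2dj+j/2$, so $\|a_{s'}y_1\|\ll1$. It therefore suffices to prove \eqref{eq:wanted} for $y\in\fu_\Theta$.

For $y\in\fu_\Theta$ write $a_s\exp(y)q=q_0+q_1(y)$. Here $q_0\in V_0$ does not depend on $y$ and has norm at most $1$, and $q_1$ is a polynomial map into $V_1$. Let $\|y\|\le e^{-n}$, let $X\in\fu_\Theta$ be a unit vector, and let $|\lambda|\le e^{2dj}$. Then $\|\lambda a_{-s}X\|\le e^{-n}$ and
\[
\exp(\lambda X)\,a_s\exp(y)=a_s\exp(\lambda a_{-s}X)\exp(y).
\]
By \eqref{eq:given}, the polynomial $\lambda\mapsto\exp(\lambda X)q_1(y)$ is $O(1)$ for $|\lambda|\le e^{2dj}$. Its linear coefficient thus satisfies $\|Xq_1(y)\|\ll e^{-2dj}$. This holds for all unit $X\in\fu_\Theta$, so $q_1(y)$ lies within $O(e^{-2dj})$ of $V_1^+$. Consequently
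\[
\|a_{s'-s}q_1(y)\|\ll e^{-cj}+e^{dj/2-2dj}\ll e^{-cj}\qquad\text{for }\|y\|\le e^{-n}.
\]
By \eqref{eq:P1}, the left hand side is $O(1)$ for $\|y\|\ll e^{-n+c_1j}$. Since $a_{s'-s}q_0=q_0$, this proves \eqref{eq:wanted}.
\end{proof}

\subsection{The sets to be avoided}

Choose $\kappa>0$ so that $\cH'$ contains the closed $2\kappa$-neighbourhood of $\cH$ in $\fb$ and $c_0\|s\|\ge3\kappa$ on $\cH'$. Then choose an integer $Q\ge2d$ such that $\alpha(s)\le Q\kappa$ for all $s\in\cH'$ and $\alpha\in\Psi$. Put
\[
N=9Q,\qquad \eta=\frac{\nu c_1}{2C_1},\qquad \eta'=\frac{\eta}{2\,\#\Psi}.
\]
The large integer $\ell_0$ is chosen last, and no implied constant depends on it. Fix a lattice $Z\subseteq\fb$ that comes within distance $1$ of every point of $\fb$. For $z\in J$ let $Z_\ell(z)$ be the set of $s\in Z\cap\cC$ within distance $2\ell$ of the ray $\R_{\ge0}H(z)$.

We define sets of two kinds. Each has a \emph{scale} and a \emph{level}, which are integers with $\text{scale}\ge\text{level}\ge\ell_0$. Below, $s\in Z\cap\cC$, and $n,\ell,j$ are integers.

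\emph{First kind.} Suppose that $n\ge\ell\ge\ell_0$ and $\min_{\alpha\in\Psi}|\alpha(s)-n|<4Q\ell$. Let $A^1(s,n,\ell)$ be the set of $z\in J$ such that $s\in Z_\ell(z)$ and
\[
\rho_s(z,n+N\ell)<e^{-\eta'\ell}\rho_s(z,n).
\]
It has scale $n$ and level $\ell$.

\emph{Second kind.} Suppose that $j=\lfloor\min_{\alpha\in\Psi}|\alpha(s)-n|/Q\rfloor$ satisfies $\ell_0\le j\le n/2$, and let $s'=s'(s,n,j)$. Let $A^2(s,n)$ be the set of $z\in J$ such that $s\in Z_j(z)$, $\delta_{s'}(z)\ge e^{-\eta j}$, and some admissible $W$ satisfies
\begin{equation}\label{eq:witness}
2\|a_su(z)p_W\|\le\|a_sup_W\|_{B_n(z)}\le1 .
\end{equation}
It has scale $n-\lfloor c_1j\rfloor$ and level $j$.

\begin{prop}\label{prop:point}
If $\ell_0$ is large enough, independently of $\Gamma$ and $H$, then some $z\in J$ lies in no set of either kind.
\end{prop}

\begin{proof}
Consider $A^1=A^1(s,n,\ell)$ and a ball $B$ of radius $e^{-n}$ centred in $J$. If $z\in A^1\cap B$ and $z'\in B_{n+N\ell}(z)$, then $z'\in B_n(z)\subseteq2B$. By \eqref{eq:deltarho},
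\[
\delta(a_su(z'))\ll\rho_s(z,n+N\ell)<e^{-\eta'\ell}\rho(a_su,2B).
\]
Theorem~\ref{thm:QND} therefore gives
\begin{equation}\label{eq:first}
\mu\big(B(A^1\cap B,e^{-n-N\ell})\big)\ll e^{-\nu_1\eta'\ell}\mu(B).
\end{equation}

Now consider $A^2=A^2(s,n)$, of scale $n'=n-\lfloor c_1j\rfloor$ and level $j$. Let $B$ be a ball of radius $e^{-n'}$ centred in $J$ that contains a point $z_0\in A^2$. Let $z\in A^2\cap B$, and let $W$ satisfy \eqref{eq:witness} at $z$. Since $z_0\in2B_{n-c_1j}(z)$, Lemma~\ref{lem:key} and \eqref{eq:P1} give $\|a_{s'}u(z_0)p_W\|\ll1$. Also $\delta_{s'}(z_0)\ge e^{-\eta j}$. By Proposition~\ref{prop:count}, $W$ belongs to a list of $O(e^{C_1\eta j})$ subspaces that does not depend on $z$. For $f=a_sup_W$, the inequalities \eqref{eq:witness} and \eqref{eq:P2} give
\[
\|f\|_{B_n(z)}\le2\|f-f(z)\|_{B_n(z)}\ll e^{-c_1j}\|f\|_{B_{n'}(z)}\le e^{-c_1j}\|f\|_{2B}.
\]
Apply Lemma~\ref{lem:good} on $2B$ to each $W$ in the list. Since $n'+Nj\ge n$, we obtain
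\begin{equation}\label{eq:second}
\mu\big(B(A^2\cap B,e^{-n'-Nj})\big)\ll e^{(C_1\eta-\nu c_1)j}\mu(B)=e^{-\nu c_1j/2}\mu(B).
\end{equation}

Finally, we count the sets of a given scale $n$ and level $\ell$ that meet a ball $B$ of radius $e^{-n}$ with centre $z_B\in J$. Such a set is determined by its kind and by $s$. For either kind, $|\alpha(s)-n|\le4Q\ell$ for some $\alpha\in\Psi$, so $\|s\|\ll n$. Moreover $\|s-tH(z)\|\le2\ell$ for some $z\in B\cap J$ and some $t$ with $0\le t\ll n$. As $H$ is $1$-Lipschitz and $ne^{-n}\le1$, we get $s=tH(z_B)+O(\ell)$. Applying $\alpha$ gives $t=n/\alpha(H(z_B))+O(\ell)$. So $s$ lies in one of $\#\Psi$ balls of radius $O(\ell)$, and the number of sets is $O(\ell^d)$.

Let $A_{n,\ell}$ be the union of all the sets of scale $n$ and level $\ell$. By \eqref{eq:first}, \eqref{eq:second} and this count, \eqref{eq:sparse} holds with $c=\frac12\min\{\nu_1\eta',\nu c_1/2\}$ once $\ell_0$ is large. Now apply Lemma~\ref{lem:avoid}.
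\end{proof}

\subsection{Completion of the proof}

\begin{prop}\label{prop:induction}
Let $\ell_0$ be large enough, independently of $\Gamma$ and $H$, and let $z$ be as in Proposition~\ref{prop:point}. Then for every $t>0$, every integer $\ell$ with $\ell_0\le\ell\le\kappa t$ and every $s\in\fb$,
\begin{equation}\label{eq:claim}
\|s-tH(z)\|\le\ell\quad\Longrightarrow\quad\delta_s(z)\ge e^{-\eta\ell}.
\end{equation}
\end{prop}

\begin{proof}
Fix $t$ and use downward induction on $\ell$. Thus we assume \eqref{eq:claim} for all integers in $(\ell,\kappa t]$, if there are any. By \eqref{eq:delta}, moving $s$ to a nearest point of $Z$ changes $\delta_s(z)$ by a bounded factor. As $\ell_0$ is large, it suffices to prove that
\begin{equation}\label{eq:goal}
\delta_s(z)\gg e^{-\eta\ell/2}\qquad\text{for }s\in Z\text{ with }\|s-tH(z)\|\le2\ell .
\end{equation}
Such an $s$ lies in $t\cH'$, and so in $Z_\ell(z)$. Put $n_*=\lfloor c_0\|s\|\rfloor$ and $n^*=\lceil\max_{\alpha\in\Psi}\alpha(s)\rceil$. By the choice of $\kappa$ and $Q$,
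\begin{equation}\label{eq:range}
n_*\ge2\kappa t\qquad\text{and}\qquad\max_{\alpha\in\Psi}\alpha(s)\le Q\kappa t .
\end{equation}
Call an integer $n\in[n_*,n^*)$ \emph{critical} if $|\alpha(s)-n|<4Q\ell$ for some $\alpha\in\Psi$. For critical $n$ we have $z\notin A^1(s,n,\ell)$, that is,
\begin{equation}\label{eq:jump}
\rho_s(z,n+N\ell)\ge e^{-\eta'\ell}\rho_s(z,n).
\end{equation}

Next, let $n_*\le n_1<n_2\le n^*$ be integers such that $[n_1,n_2)$ contains no critical integer. We claim that
\begin{equation}\label{eq:slide}
\rho_s(z,n_2)\gg\rho_s(z,n_1),
\end{equation}
however long the interval is. Let $n\in[n_1,n_2)$ be an integer, and let $j=\lfloor\min_\alpha|\alpha(s)-n|/Q\rfloor$. As $n$ is not critical, \eqref{eq:range} gives $4\ell\le j\le\kappa t\le n/2$. So $A^2(s,n)$ is defined, and $s\in Z_j(z)$. The element $s'=s'(s,n,j)$ satisfies $\|s'-tH(z)\|\le2\ell+j/2\le j$. By the induction hypothesis, $\delta_{s'}(z)\ge e^{-\eta j}$. Since $z\notin A^2(s,n)$, no admissible subspace satisfies \eqref{eq:witness} for this $n$.

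Now let $W$ be admissible, and put $\psi(n)=\|a_sup_W\|_{B_n(z)}$. Suppose that $\psi(n_1)\ge2\psi(n_2)$, and let $n$ be the largest integer in $[n_1,n_2)$ with $\psi(n)\ge2\psi(n_2)$. The first inequality in \eqref{eq:witness} holds for this $n$, so the second fails. By \eqref{eq:P1},
\[
1<\psi(n)\ll\psi(n+1)<2\psi(n_2).
\]
Hence $\psi(n_2)\gg\min\{1,\psi(n_1)\}$ in all cases, and \eqref{eq:slide} follows.

Start at $n=n_*$, and increase $n$ as follows until $n\ge n^*$. If $n$ is critical, replace it by $n+N\ell$. Otherwise replace it by the next critical integer, or by $n^*$ if there is none. Since $N=9Q$, each root accounts for at most one move of the first type. So there are at most $\#\Psi$ moves of the first type and at most $\#\Psi+1$ of the second. By Lemma~\ref{lem:ends}(ii), \eqref{eq:jump}, \eqref{eq:slide} and Lemma~\ref{lem:ends}(i), the final value of $n$ satisfies
\[
\delta_s(z)\gg\rho_s(z,n)\gg e^{-\#\Psi\,\eta'\ell}\rho_s(z,n_*)\gg e^{-\eta\ell/2}.
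\]
This is \eqref{eq:goal}.
\end{proof}

Taking $\ell=\ell_0$ and $s=tH(z)$ in \eqref{eq:claim} gives $\delta(a_{tH(z)}u(z))\ge e^{-\eta\ell_0}$ for all $t\ge\ell_0/\kappa$. For $0\le t\le\ell_0/\kappa$ the element $a_{tH(z)}u(z)$ lies in a fixed compact set, so \eqref{eq:delta} and $\delta(e)\ge\delta_0$ give a positive lower bound. Neither bound depends on $\Gamma$ or $H$. Theorem~\ref{thm:fractal} is proved.\qed

\begin{rem}
If $G$ is not simple, the proof of Theorem~\ref{thm:uniform} gives one $\eps$ for all unit vectors $v$ whose components in the simple factors are bounded away from zero. It does not show that $\eps$ stays bounded below as one of these components tends to zero.
\end{rem}

\appendix

\section{Proof of Lemma~\ref{lem:good}}

Composing with a linear functional of norm one, we may assume that $f$ is real valued and $\|f\|_B=1$. We may also assume that $\eps<1/2$ and that $|f|\le\eps$ somewhere on $B$. This excludes constant $f$, and we argue by induction on the degree. Let $r$ be the radius of $B$.

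Some partial derivative $f'$ of $f$ has $\|f'\|_B\gg1/r$. If $\nu'$ is the exponent for the previous degree, the points of $B$ where $|f'|\le\eps^{1/4}/r$ have measure $O(\eps^{\nu'/4}\mu(B))$. Choose a maximal $\eps^{1/2}r$-separated set among the remaining points of $B\cap J$. The balls of radius $\eps^{1/2}r$ about the chosen points cover those remaining points, lie in $2B$ and have bounded overlap.

The second derivatives of $f$ are $O(r^{-2})$ on $2B$. So on each of these balls $f$ differs by $O(\eps)$ from an affine function whose gradient has norm at least $\eps^{1/4}/r$. The part of the ball where $|f|\le\eps$ therefore lies within $O(\eps^{3/4}r)$ of a hyperplane. By absolute decay its relative measure is $O(\eps^{\xi/4})$. Summing over the balls and using $\mu(2B)\ll\mu(B)$ proves the lemma with $\nu=\frac14\min\{\nu',\xi\}$.\qed

\end{document}
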